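\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\WR}{\mathsf{WR}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rs}{\rightsquigarrow}

\begin{document}
\title{Hole Bounded Reachability for Multipushdown Systems: the Exact Fix-point Exponent and a Faster Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hole Bounded Reachability: Exact and Faster Bounds}
\institute{}
\maketitle

\begin{abstract}
Hole bounded reachability underapproximates reachability in pushdown automata with several stacks. For $N$ locations and $K$ holes, Akshay, Gastin, Krishna and Roychowdhury solve it by a fix-point computation in time $O(N^{2K+3})$. We determine the exact exponent for fix-point algorithms, understood as systems of Horn rules. It is $2K+1$ for two stacks or two holes, and $2K+2$ otherwise. The lower bound is unconditional, and the tree-width of the class is exactly one less than this exponent. We then beat the fix-point bound with a randomized algorithm of exponent $2K+(\omega+1)/2$, where $\omega$ is the exponent of matrix multiplication. For two stacks and large $K$ we reach the exponent $2K+\varepsilon$, while any exponent below $2K-1$ would beat the product construction for intersecting finite automata.
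\end{abstract}

\section{Introduction}

Multi-stack pushdown automata (MPDA) model recursive threads that share a finite memory. Two stacks already make reachability undecidable, so one searches only among restricted runs, such as context bounded~\cite{QR} or scope bounded~\cite{LN} runs. Akshay, Gastin, Krishna and Roychowdhury~\cite{AGKR} introduced the larger class of \emph{hole bounded} runs. A hole is a stretch of pushes on one stack, with well-nested sequences in between, and at most $K$ holes may be open at a time. For an MPDA with $N$ locations and a fixed number $n$ of stacks, they decide $K$-hole bounded reachability in time $O(N^{2K+3})$. They also bound the tree-width of these runs by $2K+3$. We know of no later improvement of either bound.

We ask for the true exponent. Throughout, $K,n\ge2$ are fixed, and
\[
d=\min(K,n),\qquad e=\begin{cases}2K+1&\text{if }d=2,\\ 2K+2&\text{if }d\ge3.\end{cases}
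\]

\noindent{\bf Highlights of the results}.

\noindent$\bullet$ A fix-point computation with $O(N^e)$ Horn rules solves the problem (Theorem~\ref{thm:fix}).

\noindent$\bullet$ No system of $N^{e-\varepsilon}$ Horn rules solves it (Theorem~\ref{thm:low}). This uses no complexity hypothesis, and it also applies when rules are generated on the fly. The tree-width of the class is exactly $e-1$ (Proposition~\ref{prop:tw}).

\noindent$\bullet$ For every $K\ge3$, a randomized algorithm that is always correct has an exponent strictly below $e$ (Theorem~\ref{thm:fast}). It rests on a new algorithm for reachability in graphs built from many copies of a few matrices.

\noindent$\bullet$ For unrestricted algorithms we do not determine the exponent. We show that going below $2K-1$ would improve on the product construction for finite automata (Proposition~\ref{prop:dfa}).

\smallskip
The exponents compare as follows, up to $o(1)$ terms.
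\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
 & two stacks & any fixed $n$\\
\midrule
\cite{AGKR} & $2K+3$ & $2K+3$\\
fix-point (optimal) & $2K+1$ & $2K+2$ \ ($K,n\ge3$)\\
randomized & $2K+\omega-2$ \ ($K\ge4$) & $2K+(\omega+1)/2$\\
randomized, $K\ge K_0(\varepsilon)$ & $2K+\varepsilon$ & $2K+3/2+\varepsilon$\\
\bottomrule
\end{tabular}
\end{center}
We only use $\omega<2.372$~\cite{VXXZ}. With the recently announced bound $\omega\le9/4$~\cite{OAI}, the third row reads $2K+1/4$ and $2K+13/8$.

\smallskip
\noindent{\bf Related Work}.
Bounded tree-width explains the decidability of most underapproximations~\cite{MP}, and it is closely tied to multiple context-free grammars~\cite{ABSSZ}. Reachability for grammars of rank one and dimension $\delta$ takes time $O(N^{2\delta+1})$~\cite{CKPP}. A $K$-hole bounded run is assembled from $K+1$ stretches, so this route again gives the exponent $2K+3$.

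Chistikov and Rino~\cite{CR} intersect $k$ nondeterministic finite automata (NFA) in time $O(N^{k+1})$ by moving one automaton at a time. We split our pop moves in the same way. They ask whether fast matrix multiplication can speed up the intersection problem, and Corollary~\ref{cor:nfa} shows that it can. The result closest to our Section~\ref{sec:fast} is Jin's subcubic algorithm for NFA acceptance~\cite{Jin}. It also batches the uses of one matrix, but it relies on the layered structure of the underlying graph, which our graphs lack. We use instead the shortcuts of Fineman~\cite{Fin} and of Jambulapati, Liu and Sidford~\cite{JLS}.

Several standard hypotheses of fine-grained complexity have recently been reported false (see~\cite{Fis,Jin}), which makes unconditional bounds preferable. Ours combines the approximation method of Razborov~\cite{Raz} and Alon and Boppana~\cite{AB}, which is known to extend to circuits with cycles~\cite{NM}, with clique embeddings in the sense of~\cite{Marx,FKZ}. Checking a group of vertices one vertex at a time is familiar from~\cite{ABV}. Unconditional bounds on the number of ground rules were proved in~\cite{ZDKRT} for certain Datalog programs over the tropical semiring.

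\section{Hole Bounded Behaviors of MPDA}\label{sec:def}

An MPDA has a set $S$ of $N$ locations, an initial location $s_0$, final locations $S_f$, and $n$ stacks over an alphabet $\Gamma$. Its set $\Delta$ of transitions consists of triples $s\xrightarrow{\mathsf{op}}s'$, where $\mathsf{op}$ is $\nop$, a push $\dn_i\alpha$, or a pop $\up_i\alpha$. Input letters play no role and are omitted. A run is \emph{accepting} if it leads from $s_0$ to $S_f$ with all stacks empty at both ends. We fix $\Gamma$ along with $K$ and $n$. Remark~\ref{rem:alph} treats large alphabets.

A \emph{behavior} is a word over the letters $\nop,\dn_i,\up_i$ in which the pushes and pops of each stack are balanced. Erasing locations and stack symbols from an accepting run gives a behavior. The graph $G_w$ of a behavior $w$ has the positions of $w$ as vertices. Its edges join consecutive positions, and each push to its pop. The \emph{well-nested} words are generated by
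\[
ws::=\epsilon\mid\nop\mid ws\,ws\mid\dn_i\,ws\,\up_i .
\]

\begin{definition}
A \emph{factorization} of a behavior writes it as a well-nested word followed by factors of two kinds: \emph{holes} $(\dn_i\,ws)^+$, each on a single stack $i$, and factors $\up_i\,ws$. The pushes and pops displayed here are \emph{exposed}. A hole is \emph{open} from its first push to the pop matching that push. The \emph{width} is the largest number of holes open at once. A behavior is \emph{$K$-hole bounded} if it has a factorization of width at most $K$.
\end{definition}

The \emph{$K$-hole bounded reachability problem} asks for an accepting run with such a behavior.

In~\cite{AGKR} holes are maximal, and pushes inside well-nested factors start no hole. This is the \emph{canonical} factorization: it exposes only the positions that lie in no well-nested factor, and it merges adjacent holes of the same stack. (It exists because overlapping well-nested factors have a well-nested union.) It has the least width, so the two definitions agree. Indeed, take any factorization and map each canonical hole to the hole containing its first push. The image is open whenever the canonical hole is. The map is injective, since the first pushes of two canonical holes of stack $i$ are separated by a canonically exposed pop or push of another stack, and that position is exposed in every factorization.

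\begin{proposition}\label{prop:tw}
The largest tree-width of $G_w$, over all $K$-hole bounded behaviors $w$ with $n$ stacks, is exactly $e-1$.
\end{proposition}

The lower bound is proved in Section~\ref{sec:low} and the upper bound in Appendix~\ref{app:tw}.

\section{A Fix-point Algorithm with Exponent $e$}\label{sec:fix}

A \emph{Horn system} is a set of rules $h\leftarrow B$, where $h$ is an atom and the body $B$ has at most two atoms. Some atoms are \emph{inputs} and are never heads, and one atom is the \emph{goal}. The atoms derivable from the true inputs can be found in linear time~\cite{DG}. A rule \emph{fires} if all its body atoms are true inputs or derivable.

A system \emph{decides} $K$-hole bounded reachability on $N$ locations if it has one input for every possible transition and derives its goal exactly on the positive instances. Here $s_0$ and $S_f$ are fixed. The algorithm of~\cite{AGKR} evaluates such a system, once its longer conjunctions are split into pairs.

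\smallskip
\noindent{\bf Well-nested reachability}.
As in~\cite{AGKR}, let $\WR(s,s')$ hold if a well-nested run leads from $s$ to $s'$. This relation is reflexive, transitive and contains the $\nop$ transitions. It is the least such relation that is closed under
\[
U_{i,\alpha}(s,t)\leftarrow(s\xrightarrow{\dn_i\alpha}s'),\ \WR(s',t),
\qquad
\WR(s,t')\leftarrow U_{i,\alpha}(s,t),\ (t\xrightarrow{\up_i\alpha}t').
\]
This takes $O(N^3)$ rules.

\smallskip
\noindent{\bf The list graph}.
We use the lists of~\cite{AGKR} with smaller steps. A \emph{list} is a sequence $[H_1,\dots,H_k,q]$ with $0\le k\le K$. Here $q$ is the \emph{current} location, and each $H_j=(i,s,t)$ consists of a stack, a \emph{base} $s$ and a \emph{head} $t$. It stands for the unmatched part of a hole, which must lead from $s$ to $t$. A triple is \emph{active} if no later triple has the same stack. There are four kinds of move.
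\begin{enumerate}
\item {\bf Open}. If $k<K$, replace $q$ by the two entries $(i,q,t),\,t$, for any $i$ and $t$.
\item {\bf Skip}. Replace $q$ by $q'$ with $\WR(q,q')$, or replace the head $t$ of an active triple by $t'$ with $\WR(t',t)$.
\item {\bf Pop}. Given an active triple $(i,s,t)$ and transitions $q\xrightarrow{\up_i\alpha}q'$ and $t'\xrightarrow{\dn_i\alpha}t$, replace $q$ by $q'$ and $t$ by $t'$.
\item {\bf Close}. Delete an active triple of the form $(i,s,s)$.
\end{enumerate}

\begin{lemma}\label{lem:list}
There is a $K$-hole bounded accepting run iff the moves lead from $[s_0]$ to $[f]$ for some $f\in S_f$.
\end{lemma}

\begin{proof}
Follow a factorization of width at most $K$ from left to right. Skip the leading well-nested word. For a hole of stack $i$ from $s$ to $t$, open $(i,s,t)$. An exposed pop of stack $i$ matches the last unmatched exposed push of that stack, which lies in the hole of the active triple. Skip the head back to that push and make a pop move. Close the triple if this was the first push of its hole. Then skip the well-nested word after the pop. At most $K$ triples are ever present.

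Conversely, follow a sequence of moves and build a sequence of transitions, with one marker for each triple. An open move appends a marker, and a close move deletes it. A skip appends a well-nested run, or inserts one just after the marker of the triple concerned. A pop move appends its pop and inserts its push just after the marker. The locations agree everywhere except across markers, so they agree everywhere at the end.

Consider a push and a pop of stack $i$ created by one move. Any exposed push of stack $i$ between them was inserted at the same marker or at a later marker of stack $i$. The triple was active, so this insertion happened earlier, and the corresponding pop also lies between the two. Hence the pairs of each stack do not cross, and we have an accepting run. The material inserted at one marker has the form $ws(\dn_i\,ws)^*$. It contributes at most one hole, which is open only while the marker is present. So the width is at most $K$. \qed
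\end{proof}

We split each pop move into two \emph{half-moves}. The first changes $q$ and records $(i,\alpha)$ in a tag, and the second changes $t$ and erases the tag. The resulting \emph{list graph} has $O(N^{2K+1})$ nodes. Each skip or half-move changes one location and depends on one atom. There are $O(N^{2K})$ open and close moves. Reachability in the list graph therefore takes $O(N^{2K+2})$ rules.

\smallskip
\noindent{\bf Summarizing phases}.
A \emph{phase} starts with an open move that creates a $K$th triple, and ends with the next close move. Throughout a phase the same $a\le d$ triples are active, and the last of them is the new one. Only their heads and the current location change.

For each choice of the $a$ stacks involved, let
\[
P(t_1,\dots,t_{a-1};\,t'_1,\dots,t'_a,q')
\]
hold if, for some $t$, skips and pops lead from the heads $t_1,\dots,t_{a-1},t$ and current location $t$ to the heads $t'_1,\dots,t'_a$ and current location $q'$. There are $O(N^{2a})$ such atoms. Using half-moves, they are computed by $O(N^{2a+1})$ rules.

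We now view a whole phase as one edge, a \emph{jump}, between lists with $K-1$ triples. Suppose it closes the $j$th active triple, whose base is $s$. (If $j=a$, then $s$ is the old current location.) The jump consumes the $a$ locations $t_1,\dots,t_{a-1},s$. It produces the $a$ locations $(t'_l)_{l\ne j},q'$, subject to the atom $P$ with $t'_j=s$. The other $2K-1-a$ locations are copied.

The \emph{reduced graph} consists of the nodes with at most $K-1$ triples, the moves among them, and the jumps. It has $O(N^{2K-1})$ nodes, $O(N^{2K})$ moves and $O(N^{2K-1+d})$ jumps. It has the same paths from $[s_0]$ to $[f]$ as the list graph, with phases contracted. For $d=2$ this gives $O(N^{2K+1}+N^5)$ rules in all. Using the reduced graph for $d=2$ and the list graph otherwise, we obtain:

\begin{theorem}\label{thm:fix}
$K$-hole bounded reachability is decided by a Horn system with $O(N^e)$ rules, and hence in deterministic time $O(N^e)$.
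\end{theorem}

\section{Going Faster with Matrix Multiplication}\label{sec:fast}

Both graphs apply a few relations many times, with different values of the untouched locations. Fast matrix multiplication handles many such applications at a discount, but two obstacles arise. A search may be so deep that there is little to do at any one time. Also, a single application may be spread over many levels of the search. Shortcuts will remove the first obstacle, and lazily updated counters the second.

\begin{definition}
A \emph{block graph} with block size $b$ is a directed graph on $\nu\ge b$ nodes. It is given by $\nu^{1+o(1)}$ \emph{explicit} edges and by \emph{copies} of $O(1)$ Boolean matrices, each with at most $b$ rows and $b$ columns. A copy of $E$ attaches a node to every row and column of $E$. It contributes an edge from the node of row $x$ to the node of column $y$ whenever $E[x,y]=1$. Each node is attached $O(1)$ times in total.
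\end{definition}

Let $\omega(\beta)$ be the exponent of multiplying a $b\times b$ matrix by a $b\times b^\beta$ matrix over $\mathbb Q$, so that $\omega(1)=\omega$. Lotti and Romani~\cite{LR} proved that $\inf_\beta(\omega(\beta)-\beta)=1$. Fix $\beta>0$ and put
\[
\gamma=\frac{\omega(\beta)-\beta}{2}\ \ge\ \frac12,\qquad\theta=\lceil b^\gamma\rceil .
\]
A \emph{product} is the integer product of one of the matrices, or its transpose, with a $0/1$ vector. By forming batches of size $b^\beta$, we can compute $m$ products that are requested together in time
\begin{equation}\label{eq:batch}
\nu^{o(1)}\bigl(m\theta^2+b^{\omega(\beta)}\bigr).
\end{equation}

\noindent{\bf Searching in batches}.
Suppose some of the nodes are partitioned into \emph{classes}. A \emph{search} is a forward or backward breadth-first search from one node, within the subgraph induced by its class.

\begin{lemma}\label{lem:search}
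A family of searches of depth at most $D$, which together visit each node $\nu^{o(1)}$ times, can be performed in time $\nu^{o(1)}(\nu\theta+Db^{\omega(\beta)})$.
\end{lemma}

\begin{proof}
By symmetry we consider forward searches. All of them advance together, level by level. Explicit edges are scanned directly, in total time $\nu^{1+o(1)}$. We describe how one copy of a matrix $E$ reports neighbors to the searches.

A \emph{counter} for a growing set $Y$ of columns returns, given a row $x$, the number of $y\in Y$ with $E[x,y]=1$. It stores $Y$, the vector $E\mathbf 1_{Y'}$ for an earlier value $Y'$ of $Y$, and a buffer holding $Y\setminus Y'$. No vector is stored while $Y'=\emptyset$. A query looks up one entry and scans the buffer. Before each level, every counter whose buffer has at least $\theta$ elements requests the product $E\mathbf 1_Y$ and empties its buffer. We charge this product to those $\theta$ insertions.

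For each class $C$ and each dyadic interval $I$ of columns, keep a counter for the columns of $I$ whose nodes lie in $C$. These counters are filled at the start. For each search $\sigma$, let $Z_\sigma$ be the set of columns that this copy has reported to $\sigma$, and keep a counter for each $Z_\sigma\cap I$. Only nonempty counters are created, and they are held in a dictionary.

For a search $\sigma$ in class $C$, the difference of two counters is the number of unreported neighbors of $x$ that lie in $I$ and in $C$. We can therefore descend the tree of dyadic intervals to find such a neighbor, or learn that there is none, with $O(\log\nu)$ queries.

At a given level, let $F$ be the set of rows whose nodes are in the frontier of $\sigma$. For each $x\in F$ in turn, find and report its unreported neighbors, updating $Z_\sigma$ at once. If $\theta$ columns get reported to $\sigma$ in this way during the level, stop and request the product $E^{\mathsf T}\mathbf 1_F$. When it arrives, at the end of the level, scan it and report the remaining neighbors of $F$ in $C$. We charge this product to the $\theta$ reports. This rule also ensures that a buffer has at most $2\theta$ elements whenever it is queried.

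A copy reports a column to a search at most once, and that search visits the node of the column. Each node is attached $O(1)$ times. Over all copies there are thus $\nu^{1+o(1)}$ frontier rows, reports, insertions and queries, and a query costs $\nu^{o(1)}\theta$. There are $\nu^{1+o(1)}/\theta$ products, requested on $O(D)$ occasions. Preparing and scanning a product costs $\nu^{o(1)}b\le\nu^{o(1)}\theta^2$. Now~\eqref{eq:batch} gives the bound. \qed
\end{proof}

\noindent{\bf Making the graph shallow}.
A \emph{shortcut} is an explicit edge from a node to a node reachable from it. The next lemma is essentially the parallel algorithm of~\cite{JLS}. We need to know exactly how it accesses the graph, so Appendix~\ref{app:short} gives a full proof.

\begin{lemma}\label{lem:short}
There is a randomized procedure that only adds shortcuts and, with probability $1-o(1)$, behaves as follows. It performs $\nu^{o(1)}$ families of searches as in Lemma~\ref{lem:search}, with $D=\nu^{1/2+o(1)}$, and uses $\nu^{1+o(1)}$ further time. It adds $\nu^{1+o(1)}$ shortcuts, after which every finite distance is at most $\nu^{1/2+o(1)}$.
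\end{lemma}

Run this procedure, and then one exhaustive search from the source. Restart if the time budget is exceeded. Shortcuts preserve reachability, so the answer is always correct. This proves:

\begin{theorem}\label{thm:block}
For fixed $\beta>0$, single-source reachability in a block graph can be solved in expected time $\nu^{1+o(1)}b^\gamma+\nu^{1/2+o(1)}b^{\omega(\beta)}$.
\end{theorem}

\noindent{\bf Back to holes}.
The list graph is a block graph with $\nu=\Theta(N^{2K+1})$ and $b=N$. Open and close moves are explicit. Each type of skip or half-move consists of copies of one $N\times N$ matrix, with one copy for each value of the untouched locations.

Likewise, the reduced graph is a block graph with $\nu=\Theta(N^{2K-1})$ and $b=N^d$. Each type of jump consists of copies of one $N^a\times N^a$ matrix, and these matrices are computed in time $O(N^{2d+1})$.

\begin{theorem}\label{thm:fast}
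For every fixed $\beta>0$, $K$-hole bounded reachability is solved by an always correct randomized algorithm in expected time $N^{\min(c_1,c_2)+o(1)}$, where
\begin{align*}
c_1&=\max\{2K+1+\gamma,\ K+\tfrac12+\omega(\beta)\},\\
c_2&=\max\{2K-1+d\gamma,\ K-\tfrac12+d\,\omega(\beta),\ 2d+1\}.
\end{align*}
In particular, the following exponents are achieved:
\begin{enumerate}
\item $2K+(\omega+1)/2$, for all $K$ and $n$;
\item $2K+\omega-2$, for $n=2$ and $K\ge4$;
\item $2K-1+\min(n,5)/2+\varepsilon$, for every $\varepsilon>0$ and all $K\ge K_0(\varepsilon)$;
\item an exponent strictly below $e$, for all $n$ and all $K\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:block} to the two graphs. For (1) and (2) take $\beta=1$. The first term of $c_1$ then dominates, and for $d=2$ so does the first term of $c_2$ once $K\ge\omega+3/2$. For (3) choose $\beta$ with $\gamma\le1/2+\varepsilon/4$. Use $c_2$ if $n\le4$ and $c_1$ otherwise; for large $K$ the first terms dominate. Item (4) follows from (1) and (2) unless $K=3$ and $n=2$. In that case take $\beta=1/2$. Cutting the matrices into square blocks gives $\omega(1/2)\le1+\omega/2<2.19$, so $c_2<6.9$. \qed
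\end{proof}

Advancing $k$ automata one at a time~\cite{CR} also gives a block graph, with $\nu=\Theta(N^k)$ and $b=N$. Taking $\beta=1$ yields:

\begin{corollary}\label{cor:nfa}
For fixed $k\ge4$ and a fixed alphabet, non-emptiness of the intersection of $k$ NFA with $N$ states can be decided in expected time $N^{k+(\omega-1)/2+o(1)}$.
\end{corollary}

\begin{remark}\label{rem:alph}
Suppose $\Gamma$ is part of the input. Coding stack symbols by bit strings of equal length preserves the canonical width. So Theorems~\ref{thm:fix} and~\ref{thm:fast} hold with $N+|\Delta|$ in place of $N$, up to logarithmic factors.

We can also keep $N$ as the measure. For $K\ge3$, treat the pop moves of a stack as one $N^2\times N^2$ matrix. Theorem~\ref{thm:block} then gives time $N^{2K+\omega+o(1)}+O(N^2|\Delta|)$. For $K=2$, Section~\ref{sec:fix} gives $O(N^5+N^3|\Delta|)$. Both improve on the bound $O(N^{2K+3}+N^3|\Delta|)$ of~\cite{AGKR}.
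\end{remark}

\section{Lower Bounds}\label{sec:low}

We construct $K$-hole bounded behaviors that can check a large clique while each position sees only about a $1/e$ fraction of it.

\smallskip
\noindent{\bf A colored behavior}.
A \emph{contact} of a behavior is a set of positions of one of two kinds. It is either a pair of consecutive positions, or a pop together with the pushes on top of all nonempty stacks just before that pop. Two colors \emph{meet} if they occur in a common contact.

\begin{lemma}\label{lem:color}
There is a behavior $u$ on $\min(d,3)$ stacks, and a coloring of its positions with $e$ colors, such that:
\begin{enumerate}
\item $u$ has a factorization of width at most $K$ that exposes all pushes and pops;
\item the positions of each color are connected through contacts;
\item every two colors meet.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $u$ from left to right, and maintain (2) between steps. Let $[x|y]$ denote a hole of two consecutive pushes, colored $x$ and then $y$. Between steps, exactly $K-1$ such holes are open. Their colors and the color $q$ of the last position are $2K-1$ distinct \emph{stored} colors. We start with $K-1$ holes on stack 1, followed by a $\nop$, all in fresh colors.

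\emph{Transfers.} Let $[x|y]$ be on top of stack $i$, let $i'\ne i$, and let $\{y',z'\}=\{x,y\}$. Write
\[
\dn_{i'}\,\dn_{i'}\,\up_i\,\up_i\qquad\text{with colors}\qquad q,\ y',\ z',\ z'.
\]
The contacts of the two pops include the colors $z',y',y$ and $z',y',x$. They link the new positions colored $y'$ and $z'$ to the old ones. The new position colored $q$ follows an old one. So (2) is preserved, and at most $K$ holes are open meanwhile.

The hole has moved to stack $i'$. The triple $(q,x,y)$ of last color, lower color and upper color has become $(x,q,y)$ or $(y,q,x)$, as we choose. The second permutation has order three. So three transfers, back and forth, move a top hole unchanged to another stack. We can therefore uncover any hole, apply either permutation to it, and put all holes back in place. The two permutations generate all permutations of the triple. Hence we can exchange $q$ with any stored color, and so reach every arrangement of the stored colors. In particular we can make all stored colors meet, since the two colors of a hole meet. Do this now.

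\emph{The case $d=2$.} Arrange that some hole $[x_1|x_2]$ is on top of stack 1. With fresh colors $y_1,y_2$, write
\[
\dn_2\,\dn_2\,\up_1\,\up_1\qquad\text{with colors}\qquad q,\ y_1,\ y_2,\ y_2.
\]
The two pops make $y_1$ and $y_2$ meet $x_1$ and $x_2$.

\emph{The case $d\ge3$.} Move all holes to stack 1, and then move the top one to stack 2. Call it $[f|x_3]$, and let $[x_1|x_2]$ be the hole now on top of stack 1. The last transfer wrote the two pushes of $[f|x_3]$. Insert between them a third push with a fresh color $y_3$. This destroys only one contact, between $f$ and $x_3$, and these colors have met before. It also makes $y_3$ meet $x_3$. With fresh colors $y_1,y_2$, write
\[
\dn_3\,\dn_3\,\up_2\,\up_1\,\up_1\qquad\text{with colors}\qquad q,\ y_1,\ y_2,\ y_2,\ y_2.
\]
The contacts of the three pops have the colors $\{y_1,y_2,x_2,x_3\}$, $\{y_1,y_2,y_3,x_2\}$ and $\{y_1,y_2,y_3,x_1\}$. The hole left on stack 2 is $[f|y_3]$.

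In both cases at most $K$ holes were open, and every $y_j$ has met every $x_l$. The colors $y_j$ have replaced the colors $x_l$ in the store. Make all stored colors meet again, and then empty the stacks by pops in the color of the last position. We have used $2K-1+\min(d,3)=e$ colors, and all pairs have met. \qed
\end{proof}

\begin{lemma}\label{lem:embed}
For every $r\ge1$ there is a $K$-hole bounded behavior $w$ with $er$ connected, pairwise intersecting sets of vertices of $G_w$, such that each position lies in at most $r+4$ of the sets.
\end{lemma}

\begin{proof}
Replace each position $p$ of $u$ by a \emph{segment} $\up_1^r\,c_p\,\dn_1^r$, omitting the first factor at the start of the word and the last factor at its end. The middle part $c_p$ is defined as follows.
\begin{itemize}
\item If $p$ is a $\nop$, then $c_p=\nop$.
\item If $p$ is a pop $\up_i$, and $j_1,\dots,j_a$ are the stacks that are nonempty just before it, then $c_p=(\up_{j_1}\cdots\up_{j_a})^r\,\up_i$.
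\item If $p$ is a push $\dn_i$, and it is on top of its stack just before $m$ of the pops of $u$, then $c_p=\dn_i^{\,1+rm}$.
\end{itemize}
Consecutive middle parts are separated by the well-nested word $\dn_1^r\up_1^r$. Consider a pop $p$ of $u$. By induction along $u$, each repetition of $\up_{j_1}\cdots\up_{j_a}$ in $c_p$ removes one symbol pushed by $c_{p'}$, for every push $p'$ in the contact of $p$. The final $\up_i$ removes the last remaining symbol of $c_{p'}$, where $p'$ is the push matching $p$. So the factorization of $u$ induces a factorization of $w$ of the same width.

Give each contact $r$ \emph{hubs}. For consecutive positions, the $z$th hub is the $z$th matching pair of the word $\dn_1^r\up_1^r$ between their middle parts. For the contact of a pop, it is the $z$th repetition of $\up_{j_1}\cdots\up_{j_a}$ together with the matching pushes. Hubs are connected in $G_w$ and pairwise disjoint. Each hub intersects the segments of all members of its contact.

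For a color $g$ and $1\le z\le r$, let $B_{g,z}$ be the union of the segments of color $g$ and the $z$th hubs of the contacts in which $g$ occurs. It is connected by Lemma~\ref{lem:color}(2). It intersects $B_{g,z'}$ in a segment. For $g'\ne g$, it intersects $B_{g',z'}$ where its hub for a contact of $g$ and $g'$ enters a segment of color $g'$. A position lies in $r$ sets through its segment, and in at most four more through a hub. \qed
\end{proof}

\noindent{\bf Tree-width}.
In a tree decomposition of $G_w$, the bags meeting a connected set form a subtree. Pairwise intersecting subtrees have a common node, so some bag meets all $er$ sets. That bag has at least $er/(r+4)$ vertices, which exceeds $e-1$ for large $r$. This proves the lower bound of Proposition~\ref{prop:tw}.

\smallskip
\noindent{\bf Horn systems}.
We adapt the argument of~\cite{Raz,AB} so that it allows recursion and counts only rules that fire. A \emph{sunflower} is a family of distinct sets whose pairwise intersections all equal one set, its \emph{core}. By the sunflower lemma~\cite{ER}, for fixed $k$, a family of sets of size less than $k$ with no sunflower of $m$ members has size $O(m^{k-1})$.

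\begin{lemma}\label{lem:clique}
Fix $k\ge3$. Consider Horn systems with $v^{O(1)}$ rules, whose inputs are the possible edges on $v$ vertices, and which derive their goal exactly on the graphs with a $k$-clique. Then $v^{k-o(1)}$ rules fire on some graph without a $k$-clique.
\end{lemma}

\begin{proof}
Call a vertex set \emph{small} if it has fewer than $k$ elements. Let $m=\lceil c\log v\rceil$ for a large constant $c$. Give each atom $h$ a family $\mathcal F_h$ of small sets. For an input edge it consists of the small sets containing that edge, and for other atoms it starts empty. Enlarge the families by the following steps for as long as possible:
\begin{enumerate}
\item for a rule with head $h$, add to $\mathcal F_h$ a small set that lies in the families of all its body atoms;
\item add to a family a small superset of one of its members;
\item add to a family the core of a sunflower of $m$ of its members.
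\end{enumerate}
The families of the inputs never change, and there are $v^{O(1)}$ steps. At the end, the minimal members of a family contain no sunflower of $m$ sets. So each family has $O(m^{k-1})$ minimal members.

Color the vertices independently and uniformly with $k-1$ colors, and join the vertices of different colors. This graph $G$ has no $k$-clique. Call a set \emph{rainbow} if its colors are distinct, and let $p=(k-1)^{-k}$. A step (3) \emph{fails} if the core is rainbow but none of the $m$ members is. Given a rainbow coloring of the core, the members are rainbow independently, each with probability at least $p$. So a step fails with probability at most $(1-p)^m$. For large $c$, with probability at least $1-p/2$ no step fails. In that event, induction on the steps shows:
\begin{equation}\label{eq:sound}
\text{if $\mathcal F_h$ has a rainbow member, then $h$ holds on $G$.}
\end{equation}
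Any given small set is rainbow with probability at least $p$, and the goal never holds on $G$. Hence the family of the goal is empty.

Let $Q$ be a set of $k$ vertices. A rule \emph{loses} $Q$ if $Q=X\cup X'$ for minimal members $X,X'$ of the families of its two body atoms. Suppose that no rule loses $Q$, and evaluate the system on the graph whose edges are the pairs in $Q$. By induction, the family of every derived atom has a member contained in $Q$. Indeed, minimal such members for the body atoms have a small union, which steps (2) and (1) pass to the head. This fails for the goal, so every $Q$ is lost. A rule loses $O(m^{2k-2})$ sets, so $v^{k-o(1)}$ rules lose some set.

For such a rule, pick $x\in X\setminus X'$ and $x'\in X'\setminus X$. With probability at least $p$, the vertices $x$ and $x'$ get the same color and no other two vertices of $Q$ do. Then $X$ and $X'$ are both rainbow. By~\eqref{eq:sound}, the rule fires on $G$ with probability at least $p/2$. The lemma follows by taking expectations. \qed
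\end{proof}

\begin{theorem}\label{thm:low}
Let $\Gamma=\{0,1\}$ and $\varepsilon>0$. For large $N$, every Horn system deciding $K$-hole bounded reachability on $N$ locations has at least $N^{e-\varepsilon}$ rules. If the systems have $N^{O(1)}$ rules, then at least $N^{e-\varepsilon}$ rules fire on some negative instance with $O(N)$ transitions.
\end{theorem}

\begin{proof}
It suffices to prove the second statement, for $\varepsilon<1$. Fix $r$ with $er/(r+4)>e-\varepsilon$, and let $k=er$. Take $w$ and the sets $B_1,\dots,B_k$ from Lemma~\ref{lem:embed}. For a position $p$, let $X_p=\{j:p\in B_j\}$, and put $X_0=X_{|w|+1}=\emptyset$.

Given a graph $G$ with vertex set $[v]$, build an MPDA as follows. Its locations are the pairs $(p,\psi)$ with $0\le p\le|w|$ and $\psi:X_p\cap X_{p+1}\to[v]$. The location with $p=0$ is initial and the one with $p=|w|$ is final. For every position $p$ and every injection $\varphi:X_p\to[v]$ whose image is a clique of $G$, add a transition
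\[
(p-1,\ \varphi|_{X_{p-1}\cap X_p})\longrightarrow(p,\ \varphi|_{X_p\cap X_{p+1}}).
\]
It performs the operation at position $p$ of $w$. If $p$ is matched with $p'$, the symbol pushed or popped is $\varphi|_{X_p\cap X_{p'}}$.

An accepting run is thus a choice of such maps, one for each position, that agree along every edge of $G_w$. Since $B_j$ is connected, they all send $j$ to the same vertex. Since any two sets $B_j$ share a position, these $k$ vertices form a clique. Conversely, a $k$-clique gives an accepting run.

Code all stack symbols by bit strings of one length $O(\log v)$, using a separate chain of locations for each potential transition. Every accepting run follows $w$, with each push and pop repeated equally often, so it is $K$-hole bounded. The set of locations does not depend on $G$. There are $O(v^{r+4}\log v)$ locations and potential transitions. Choose $v$ with $v^{r+4}=N^{1-o(1)}$ so that there are at most $N$ of each, and pad with unused locations.

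The presence of a transition is a conjunction of $O(1)$ edges of $G$. Adding $O(N)$ rules for these conjunctions turns the given system into one for $k$-clique. By Lemma~\ref{lem:clique}, $v^{k-o(1)}=N^{er/(r+4)-o(1)}$ rules fire on some negative instance. All but $O(N)$ of them belong to the given system. \qed
\end{proof}

\noindent{\bf Unrestricted algorithms}.
With $K$ given in unary, the list graph can be searched in polynomial space. An unconditional lower bound with an exponent growing with $K$ would therefore separate $\mathsf P$ from $\mathsf{PSPACE}$. We give a reduction instead.

\begin{proposition}\label{prop:dfa}
If $K$-hole bounded reachability for two stacks over $\{0,1\}$ can be solved in time $O(N^c)$, with $c\ge2$, then intersection non-emptiness for $2K-1$ NFA with $N$ states over a fixed alphabet can be solved in time $N^{c+o(1)}$.
\end{proposition}

\begin{proof}
The MPDA keeps one NFA state $q$ in its location. It keeps the others in $K-1$ holes, each holding two binary codes $[x|y]$. It implements the transfers of Lemma~\ref{lem:color} as follows. It pushes $q$ on the other stack, guesses a state $y'$, and pushes $y'$ twice. It then pops $y$ and $x$. One of them is read into the location. The other is compared bit by bit with the upper copy of $y'$, by popping the two stacks alternately.

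At most $K$ holes are ever open. The location holds one state, a bit counter and $O(1)$ further bits, so $O(N\log N)$ locations suffice. Fixed sequences of transfers bring any state into the location and put it back. The MPDA stores the initial states, and then repeatedly guesses a letter and advances every NFA on it. Finally it checks that all states are accepting and empties its stacks. \qed
\end{proof}

No algorithm of time $O(N^{k-\varepsilon})$ is known for intersecting $k$ automata, even deterministic ones, and time $N^{o(k)}$ would imply $\mathsf{NL}\ne\mathsf P$~\cite{Weh}.

\section{Future Work}

The exponent for fix-point algorithms and the tree-width are now known exactly. For unrestricted algorithms a gap remains. With two stacks and large $K$, it lies between the barrier $2K-1$ and our bound $2K+\varepsilon$. Replacing $b^\gamma$ by $b^\varepsilon$ in Theorem~\ref{thm:block} would close it, up to $\varepsilon$, for every fixed number of stacks. We have not implemented our algorithms. The phase summaries of Section~\ref{sec:fix} need no fast matrix multiplication and seem the natural ones to try in a tool.

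\appendix
\section{Details for Section~\ref{sec:def}}\label{app:tw}

We prove the upper bound of Proposition~\ref{prop:tw}. Fix a factorization of width at most $K$, and add a position $0$ in front. Delete each of its well-nested factors, joining the two neighbors of the factor if both exist. A deleted factor and its neighbors form an outerplanar graph. This graph has a decomposition of width 2 with a bag containing the neighbors, so it can be attached afterwards. We may thus assume that all positions except $0$ are exposed.

View the behavior as the only run of an MPDA whose locations are the positions, where the $p$th operation leads from $p-1$ to $p$. Follow the moves from the first half of the proof of Lemma~\ref{lem:list}; no skips are needed. For each open move and each half-move, form a bag from the positions in the list and the one new position. Each bag has at most $2K+2$ elements.

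A pop move takes the current position from $q$ to $q+1$, and then a head from $t$ to $t-1$. Its first bag covers the edges $\{q,q+1\}$ and $\{t,q+1\}$, and its second covers $\{t-1,t\}$. Every edge is covered in this way. Every position stays in the list during a single interval: heads only decrease, the current position only increases, a base is copied from the current position, and a head leaves its hole only by reaching its own base. We obtain a path decomposition of width at most $2K+1$.

Now let $d=2$. Bags outside phases have at most $2K$ elements. Replace the bags of each phase by a single bag, the union of the lists before and after the phase. A jump produces at most two new positions, so this bag has at most $2K+1$ elements.

To cover the edges handled during the phase, we attach a side path. Restrict each original bag of the phase to the active heads, the current position and the new position. If there are two active triples, add the initial head $t_1$ of the older one to each of these bags. The bags have at most $5\le2K+1$ elements. The only positions of the side path that can also occur elsewhere are $t_1$ and the final values of the active heads and of the current position. They lie both in the last bag of the side path and in the union bag, so we join these two bags. The result is a tree decomposition of width at most $2K$. \qed

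\section{Details for Section~\ref{sec:fast}}\label{app:short}

We prove Lemma~\ref{lem:short}. Logarithms are to base 2, and $c$ is a large constant. ``With high probability'' means with failure probability at most $\nu^{-5}$. Put
\begin{gather*}
\lambda=2^{\sqrt{\log\nu}},\qquad L=\lceil\sqrt{\log\nu}\,\rceil,\qquad
\rho_i=\min(1,\lambda^i/\nu),\qquad\tau_i=\frac{c\log\nu}{\rho_i},\\
A=8c\lambda\log\nu,\qquad\ell=6L\bigl\lceil(2\sqrt A)^L\bigr\rceil,\qquad W=\lceil8\ell LA\rceil .
\end{gather*}
Then $\rho_L=1$, $\tau_0\ge\nu$ and $4\rho_i\tau_{i-1}\le A/2$. Also $A=\nu^{o(1)}$, while $\ell$ and $W$ are $\nu^{1/2+o(1)}$.

\subsection*{One trial}
Start with all nodes in one class. For each level $i=1,\dots,L$, do the following.
\begin{enumerate}
\item Choose an integer $r_i$ uniformly with $(L-i)W<r_i\le(L-i+1)W$. Write $u\rs v$ if $u$ and $v$ lie in one class, and the distance from $u$ to $v$ inside that class is at most $r_i$.
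\item Make each remaining node a \emph{pivot} independently with probability $\rho_i$. Search forward and backward to depth $r_i$ from each pivot $x$. Record a shortcut $(x,v)$ whenever $x\rs v$, and a shortcut $(v,x)$ whenever $v\rs x$.
\item Discard every node $v$ with $x\rs v\rs x$ for some pivot $x$. Split the rest of each class according to the \emph{signature} of $v$, which is the pair of sets of pivots $\{x:x\rs v\}$ and $\{x:v\rs x\}$.
\end{enumerate}
The recorded shortcuts are not used during the trial.

Let $Q$ be a path inside a class at level $i$. Let $R_i(Q)$ be the set of nodes whose distance to or from some node of $Q$, inside the class, is at most $(L-i+1)W$. This set is determined before the random choices of level $i$.

Call $Q$ \emph{regular} if, for each pivot $x$, the nodes $v\in Q$ with $x\rs v$ form a suffix of $Q$ and those with $v\rs x$ form a prefix. Call $Q$ \emph{bridged} if $v\rs x\rs v'$ for some pivot $x$ and some $v,v'\in Q$.

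Suppose $Q$ is regular and not bridged. Then none of its nodes is discarded, and each pivot changes the signature along $Q$ at most once. So step (3) cuts $Q$ into \emph{pieces} that lie in distinct new classes. The number of cuts is at most the number of pivots in $R_i(Q)$.

\begin{claim}
Let $Q$ be fixed before level $i<L$. With high probability, if $Q$ is regular and not bridged, then its pieces $Q'$ satisfy $\sum_{Q'}|R_{i+1}(Q')|\le4\tau_i$.
\end{claim}

\begin{proof}
Fix $r_i$, and write $Q=Q_1Q_2\cdots$. Let $X$ be the set of nodes $u$ with $u\rs Q_j$ for some $j$, and let $f(u)$ be the least such $j$. For $x,u\in X$, say that $x$ \emph{spares} $u$ if
\[
u\not\rs x\quad\text{and}\quad\bigl(x\rs u\ \text{ or }\ f(u)<f(x)\bigr).
\]
No node spares itself, and no two nodes spare each other. So every nonempty $Y\subseteq X$ contains a node that at least $|Y|/2$ members of $Y$ fail to spare. Take for $Y$ the set of nodes that fewer than $\tau_i$ members of $X$ fail to spare. It follows that $|Y|<2\tau_i$. A node of $X\setminus Y$ is spared by all pivots in $X$ with probability at most $(1-\rho_i)^{\tau_i}\le\nu^{-c}$. So, with high probability, at most $2\tau_i$ nodes are spared by all pivots in $X$.

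Now let $u$ lie in the new class of some $Q_j$, and reach $Q_j$ inside that class in at most $(L-i)W<r_i$ steps. Then $u\in X$, $f(u)\le j$, and $u$ has the signature of $Q_j$. Let $x\in X$ be a pivot. Since $Q$ is not bridged, $Q_j\not\rs x$, and so $u\not\rs x$. If $x\rs Q_j$, then $x\rs u$. Otherwise regularity gives $f(x)>j\ge f(u)$. In both cases $x$ spares $u$. Hence there are at most $2\tau_i$ such nodes $u$.

Reversing all edges gives the same bound for the nodes reached from the pieces. The sets $R_{i+1}(Q')$ are disjoint, and the claim follows. \qed
\end{proof}

\subsection*{The cost of a trial}
A path consisting of one node is regular, and if it is bridged then the node is discarded. By the claim and a union bound, with probability $1-O(\nu^{-3})$ every node $v$ present at a level $i$ satisfies
\begin{equation}\label{eq:ball}
|R_i(v)|\le4\tau_{i-1}.
\end{equation}
For $i=1$ this holds because $\tau_0\ge\nu$. Given~\eqref{eq:ball}, a Chernoff bound shows that $R_i(v)$ contains at most $A$ pivots with high probability. Only the searches from these pivots can visit $v$. So each level is a family as in Lemma~\ref{lem:search}, of depth at most $LW$. It records $\nu^{1+o(1)}$ shortcuts, and the signatures can be sorted in time $\nu^{1+o(1)}$.

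\subsection*{The progress of a trial}
Fix a simple path $P$ with $\ell$ edges. Suppose some subpath of $P$ lying in one class is irregular at level $i$. Then for some $v\in P$ and some pivot $x\in R_i(v)$, the distance from $x$ to $v$ or from $v$ to $x$ inside the class is exactly $r_i$. Given the earlier levels and~\eqref{eq:ball}, this has probability at most
\[
(\ell+1)\cdot4\tau_{i-1}\cdot\rho_i\cdot\frac2W\ \le\ \frac1{4L}.
\]
So, with probability at least $3/4-o(1)$, all such subpaths are regular at all levels, and all the bounds used below hold.

Let $P$ be the only piece at level 1. At each level, retire the bridged pieces and cut the others as above. The pieces present at a level lie in distinct classes. Define $q_0=q_1=1$ and $q_{i+1}=q_i+Aq_{i-1}$. We show by induction that level $i$ has at most $q_i$ pieces, and that their sets $R_i$ have total size at most $4\tau_{i-1}q_{i-1}$. Both statements hold for $i=1$. If they hold at level $i$, then with high probability these disjoint sets contain at most $Aq_{i-1}$ pivots, by a Chernoff bound. So level $i+1$ has at most $q_{i+1}$ pieces. The claim bounds the total size of their sets $R_{i+1}$ by $4\tau_iq_i$.

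The recurrence gives $q_i\le(2\sqrt A)^i$. At level $L$ every node is a pivot, so every piece is bridged. Thus $P$ is partitioned into at most $\ell/6$ retired pieces. A retired piece is regular and bridged, so two shortcuts through a pivot lead from its first node to its last. Adding the edges between pieces, we find that with probability at least $1/2$ the ends of $P$ are joined by at most $\ell/2$ edges and shortcuts.

\subsection*{The procedure}
A \emph{stage} runs $\lceil c\log\nu\rceil$ independent trials on the current graph, and then adds all recorded shortcuts. With high probability, every pair of nodes at distance $\ell$ gets distance at most $\ell/2$. Cutting a shortest path into stretches of length $\ell$ shows that any finite distance $\delta$ then drops to at most $(\delta+\ell)/2$. After $\lceil\log\nu\rceil$ stages, all finite distances are at most $\ell+1$. The procedure uses $O(L\log^2\nu)$ families of searches and adds $\nu^{1+o(1)}$ shortcuts, as required. \qed

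\end{document}
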